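\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{How to measure convexity of a set\\ from finitely many marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp quantitative form of the theorem of Figalli and Jerison that a set with log-concave marginals is convex. The distance of a set from the convex sets is controlled by its perimeter divided by $N$, plus the sum of the distances of $N$ fixed marginals from the log-concave functions. The rate $1/N$ is optimal, and so is the resulting square root stability estimate. The analogous bounds for Steiner symmetrals hold with constants independent of the dimension. Finite perimeter can be replaced by any $L^1$ modulus of continuity.
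\end{abstract}

\section{Introduction}

Let $E\subset\R^n$, $n\ge2$, be a bounded Borel set. For $\ee\in\S^{n-1}$ we write $\pi_\ee$ for the orthogonal projection onto $\ee^\perp$, and we consider the marginal
$$
w_\ee(y):=\int_\R\one_E(y+t\ee)\,dt,\qquad y\in\ee^\perp .
$$
If $E$ is convex then so is its Steiner symmetral $S_\ee E:=\{y+t\ee:y\in\ee^\perp,\ |t|<w_\ee(y)/2\}$. In other words $w_\ee$ is concave where it is positive, and in particular it is log-concave.

Two converses are known. The one for compact sets with convex Steiner symmetrals goes back to Falconer \cite{F}. Figalli and Jerison \cite{FJ} proved that a bounded set of finite perimeter is convex if almost all of its marginals are log-concave, and they expected the hypothesis on the perimeter to be unnecessary. Their argument rests on the logarithmic divergence of an $H^{1/2}$ norm, which was studied further by Hern\'andez \cite{He}. Both converses require exact information in essentially every direction.

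Here we ask what can be said when only finitely many marginals are known, and these are only close to log-concave. To our knowledge no estimate was available in either situation. We prove an inequality that covers both and is of optimal order in each.

We need some notation. Set
$$
\alpha(E):=\inf_{K\text{ convex}}|E\Delta K|,\qquad
\delta_\ee(E):=\inf_{g\text{ log-concave}}\|w_\ee-g\|_{L^1(\ee^\perp)},
$$
$$
\omega_E(r):=\sup_{|h|\le r}|E\Delta(E+h)| .
$$
One always has $\omega_E(r)\to0$ as $r\to0$, and $\omega_E(r)\le rP(E)$, where $P(E)$ is the perimeter. Given $\eta\in(0,\pi/2]$, we call a finite set $\Theta\subset\S^{n-1}$ a \textit{planar $\eta$-net} if it lies in a two-dimensional subspace $\Pi$ and every unit vector of $\Pi$ makes an angle at most $\eta$ with some $\pm\ee$, $\ee\in\Theta$. For instance, $N$ equally spaced directions in a half circle form such a net with $\eta=\pi/(2N)$.

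\begin{theorem}\label{thm:main}
Let $E\subset\R^n$ be a bounded Borel set of positive measure and diameter $D$, and let $V:=|\mathrm{co}(E)|/|E|$. Then, for every planar $\eta$-net $\Theta$,
$$
\alpha(E)\le C\log^{13}(nV)\Bigl(\omega_E(D\eta)+\sum_{\ee\in\Theta}\delta_\ee(E)\Bigr),
$$
where $C$ is an absolute constant.
\end{theorem}

We do not know whether the factor $\log^{13}(nV)$ can be dropped. It does disappear if $\delta_\ee(E)$ is replaced by the larger quantity $\alpha(S_\ee E)$.

\begin{theorem}\label{thm:steiner}
Under the same assumptions, and with $C$ again an absolute constant,
$$
\alpha(E)\le C\Bigl(\omega_E(D\eta)+\sum_{\ee\in\Theta}\alpha(S_\ee E)\Bigr).
$$
\end{theorem}

Averaging over the choice of the net gives stability for the two converses above.

\begin{corollary}\label{cor:stab}
If moreover $E$ has finite perimeter, then
\begin{align*}
\alpha(E)^2&\le C\log^{26}(nV)\,D\,P(E)\fint_{\S^{n-1}}\delta_\ee(E)\,d\ee,\\
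\alpha(E)^2&\le C\,D\,P(E)\fint_{\S^{n-1}}\alpha(S_\ee E)\,d\ee .
\end{align*}
\end{corollary}

Letting $\eta\to0$ instead, we see that a sequence of coplanar directions is enough to recognize convexity, with no regularity at all.

\begin{corollary}\label{cor:exact}
A bounded Borel set whose marginals are log-concave for a dense set of directions in one great circle is convex, up to a null set.
\end{corollary}

These estimates have the right order, as we show in Section \ref{sect:opt}. When $N$ equally spaced marginals are log-concave, Theorem \ref{thm:main} gives $\alpha(E)=O(1/N)$ for sets of bounded perimeter. No choice of $N$ directions in $\S^{n-1}$, coplanar or not, does better. The power $2$ in Corollary \ref{cor:stab} cannot be lowered in any dimension. Finally, there is no stability without some control on $\omega_E$.

It is observed in \cite{FJ} that the converse fails for functions: for a suitable bump $\psi$ and small $\e$, the function $\one_{B_1}-\e\psi$ has log-concave marginals but is not log-concave. The next result, which contains Theorem \ref{thm:main}, says what remains true. For a function $\var$ we define $w_\ee$, $\alpha(\var)$, $\delta_\ee(\var)$ and $\omega_\var$ as above, with $\var$ in place of $\one_E$ and with $L^1$ distances in place of symmetric differences.

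\begin{theorem}\label{thm:fun}
Let $\var:\R^n\to[0,1]$ be a Borel function with $\int\var>0$ which vanishes outside a compact convex set $\mathcal C$ of diameter $D$, and let $V:=|\mathcal C|/\int\var$. Then, for every planar $\eta$-net $\Theta$,
$$
\alpha(\var)\le C\log^{13}(nV)\Bigl(\int\var(1-\var)+\omega_\var(D\eta)+\sum_{\ee\in\Theta}\delta_\ee(\var)\Bigr).
$$
\end{theorem}

Thus, if all the marginals of $\var$ are log-concave, its distance from the indicators of convex sets is comparable to its distance from the indicators of arbitrary sets.

From now on $a\lesssim b$ means that $a\le Cb$ for an \textit{absolute} constant $C$, and $a\simeq b$ means that $a\lesssim b\lesssim a$.\\

Let us describe the proof. In place of the $H^{1/2}$ norm we use a maximum principle: a function on $\R^2$ with concave marginals lies above certain averages of itself. For log-concave marginals this holds up to an error. The error is not uniformly small near corners, but Plancherel's theorem bounds it in the mean. The outcome is an affine invariant estimate with no small parameter. If the marginals of $u$ are log-concave and dominate a multiple of those of a convex set $K$, and if $u$ is close in $L^2$ to the indicator of a subset of $K$, then this subset is almost empty or almost all of $K$.

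We apply this on each plane parallel to $\Pi$, to a function $u$ built from the finitely many given marginals. An isoperimetric inequality of Lov\'asz and Vempala \cite{LV} shows that the same alternative occurs on most planes. It remains to choose $K$. We minimize $|E\setminus K|+\lambda^{-1}|K\setminus E|$, which forces the required lower bound on the marginals. Since our constants depend only logarithmically on $\lambda$, a summation over dyadic values of $\lambda$ controls the part of $E$ left outside $K$.

The mean value inequality is proved in Section \ref{sect:mean} and the planar estimate in Section \ref{sect:rigid}. Section \ref{sect:finite} deals with finitely many directions and higher dimensions. The results stated above are proved in Section \ref{sect:proof}, and Section \ref{sect:opt} contains the examples.

\section{A mean value inequality in terms of the marginals}\label{sect:mean}

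In this section and the next, $n=2$. Let $\ee_\theta:=(\cos\theta,\sin\theta)$ and $\hat f(\xi):=\int f(x)e^{-ix\cdot\xi}dx$. The marginals $f_\theta(s):=\int f(s\ee_\theta+t\ee_{\theta+\pi/2})\,dt$ of an integrable function satisfy
\begin{equation}\label{eq:slice}
\hat f_\theta(\rho)=\hat f(\rho\ee_\theta).
\end{equation}
We say that $u:\R^2\to\R$ is \textit{admissible} if $\hat u$ is a Borel function and $(1+|\xi|)^j\hat u$ is bounded for every $j$. Such a function is smooth, bounded and in $L^2$. It need not be integrable, so we define its marginals $G_\theta$ by $\hat G_\theta(\rho):=\hat u(\rho\ee_\theta)$. They are smooth, with derivatives bounded uniformly in $\theta$.

\subsection{An exact identity}

Set $q(s):=1$ for $|s|<1$ and $q(s):=-s^{-2}$ for $|s|\ge1$. This is a classical filter in tomography, see \cite{Ho}. A direct computation gives
$$
\int_0^\pi q(y\cdot\ee_\theta)\,d\theta=
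\begin{cases}\pi&\text{if }|y|\le1,\\
2\phi-\sin2\phi,\quad \phi=\arcsin(1/|y|),&\text{if }|y|>1.\end{cases}
$$
This function is positive, radially nonincreasing and $O(|y|^{-3})$. Let $\Psi$ be $c_0$ times this function, with $c_0$ chosen so that $\int\Psi=1$, and let $\Psi_t:=t^{-2}\Psi(\cdot/t)$. Then $|\Psi_t*v|\le Mv$, where $M$ is the Hardy--Littlewood maximal operator.

We also set $\Gamma(s):=\frac12(s^2-1)-\log|s|$ for $|s|<1$, $\Gamma(s):=0$ otherwise, and $\Gamma_t:=\Gamma(\cdot/t)$, $q_t:=t^{-2}q(\cdot/t)$. Then $\Gamma_t\ge0$ and $\int\Gamma_t=4t/3$. For $t<T$ the function $\Gamma_T-\Gamma_t$ is nonnegative, of class $C^{1,1}$, supported in $[-T,T]$, and
\begin{equation}\label{eq:Gamma}
(\Gamma_T-\Gamma_t)''=q_T-q_t .
\end{equation}

\begin{lemma}\label{lem:identity}
If $u$ is admissible, then for all $y\in\R^2$ and $T>0$
$$
\Psi_T*u(y)-u(y)=c_0\int_0^\pi(\Gamma_T*G_\theta'')(y\cdot\ee_\theta)\,d\theta .
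$$
\end{lemma}
\begin{proof}
When $u$ is a Schwartz function, Fubini's theorem gives
$$
\Psi_t*u(y)=c_0\int_0^\pi(q_t*G_\theta)(y\cdot\ee_\theta)\,d\theta .
$$
By \eqref{eq:slice} this amounts to $\hat\Psi_t(\xi)=2\pi c_0\,\hat q_t(|\xi|)/|\xi|$, so by Fourier inversion the formula holds for every admissible $u$. Subtract the formulas for $T$ and $t$, use \eqref{eq:Gamma}, and let $t\to0$.
\end{proof}

\subsection{The error term for log-concave marginals}

The following definition will be used in all dimensions. Let $k$ be a marginal of a bounded open convex set, so that $k$ is concave on the open convex set $\Omega:=\{k>0\}$. Given $L\ge1$, we say that a nonnegative function $g$ is \textit{$L$-adapted} to $k$ if one of the following holds:
\begin{itemize}
\item[(a)] $g$ is concave on $\Omega$;
\item[(b)] $g$ is log-concave on $\Omega$ and $g\ge e^{-L}k$.
\end{itemize}

For the rest of this section $K$ is an open convex set with $B_1\subset K\subset B_2$ and marginals $k_\theta$, and $d(x):=\dist(x,\partial K)$. We assume that $u$ is admissible and that $G_\theta$ is $L$-adapted to $k_\theta$ for every $\theta$. We fix $\iota\in\{0,1\}$ and set $h_\theta:=G_\theta-\iota k_\theta$.

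For $s\in\Omega_\theta:=\{k_\theta>0\}$ let $\ell=\ell_\theta(s):=\dist(s,\partial\Omega_\theta)$, and define
$$
\kappa=\kappa_\theta(s):=\frac1{k_\theta(s)}\min_{c\in\R}\Bigl(\fint_{s-3\ell/4}^{s+3\ell/4}|h_\theta-c|^2\Bigr)^{1/2}.
$$

\begin{lemma}\label{lem:1d}
If $s\in\Omega_\theta$, $|s'-s|\le\ell/8$ and $0<T\le\ell/8$, then
$$
(\Gamma_T*G_\theta'')(s')\lesssim L^3\,\frac{k_\theta(s)}{\ell}\Bigl(\frac T\ell\Bigr)^{1/2}\bigl(\kappa^{1/5}+\kappa^2\bigr).
$$
\end{lemma}
\begin{proof}
In case (a) the left hand side is nonpositive, so we assume (b). We drop the index $\theta$ and rescale so that $s=0$, $\ell=1$ and $k(0)=1$. On $U:=[-\frac34,\frac34]$ concavity gives $\frac14\le k\le2$, and hence $G\ge e^{-L}/4$. If $c$ is the optimal constant in the definition of $\kappa$, then $\|G-c\|_{L^2(U)}\le A:=3(1+\kappa)$.

We first show that
\begin{equation}\label{eq:semi}
G''\lesssim L^3(1+\kappa)^2\qquad\text{on }J:=[-\tfrac14,\tfrac14].
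\end{equation}
Each of the intervals $\pm[\frac14,\frac38]$ and $\pm[\frac58,\frac34]$ contains a point where $|G-c|\le3A$. Call these points $p_1,\dots,p_4$. Since $\log G$ is concave,
$$
\lambda:=\sup_J|G'/G|\le4\max_{i,j}\log\frac{G(p_i)}{G(p_j)} .
$$
Moreover $\sup_JG\le(2+\lambda)\int_JG\le(2+\lambda)(c_++A)$, and $G''\le(G')^2/G\le\lambda^2G$ on $J$. If $c\le6A$, then $\lambda\le4\log(36Ae^L)$, so $G''\lesssim A(L+\log A)^3$. If $c>6A$, then $\lambda\lesssim A/c$, so $G''\lesssim A$. In both cases \eqref{eq:semi} follows.

By \eqref{eq:semi} we have $(\Gamma_T*G'')(s')\lesssim L^3(1+\kappa)^2T$, which proves the lemma when $\kappa\ge1$. Suppose that $\kappa<1$, and let $0<t<T$. As $\iota k+c$ is concave on $U$, \eqref{eq:Gamma} yields
$$
\bigl((\Gamma_T-\Gamma_t)*G''\bigr)(s')\le\bigl((q_T-q_t)*(h-c)\bigr)(s')\lesssim t^{-3/2}\kappa .
$$
Therefore $(\Gamma_T*G'')(s')\lesssim L^3t+t^{-3/2}\kappa$. If $\kappa^{2/5}<T$ we let $t\downarrow\kappa^{2/5}$. In all cases we obtain the bound $L^3\min\{T,\kappa^{2/5}\}\le L^3T^{1/2}\kappa^{1/5}$.
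\end{proof}

We now have to integrate this estimate in $\theta$. Given $x\in K$, we evaluate $k=k_\theta$, $\ell$ and $\kappa$ at $s=x\cdot\ee_\theta$. Note that $\ell\ge d(x)$. The point $x$ cuts the chord of $K$ through $x$ orthogonal to $\ee_\theta$ into two pieces, of lengths $a_+$ and $a_-$, and we set
$$
\beta:=\min\{a_+,a_-\}/k .
$$
The next lemma would fail by a logarithm near the corners of a square without the factor involving $\beta$.

\begin{lemma}\label{lem:chords}
Let $\gamma:=1/18$. For all $x\in K$ and $r>0$,
$$
\int_{\{\theta\in[0,\pi)\,:\,\ell\le r\}}k\,\beta^\gamma\,d\theta\lesssim r .
$$
\end{lemma}
\begin{proof}
Since $k\le4$, we may assume that $r<1/4$. Let $K':=(1-2r)\overline K$. Because $K'+B_{2r}\subset\overline K$, a line with $\ell\le r$ misses $K'$. In particular we may assume that $x\notin K'$. Choose a polar angle $\phi$ around $x$ so that the rays meeting $K'$ are those with $\phi\in[\phi_0,\pi]$. The lines through $x$ missing $K'$ are then those with direction $\phi\in(0,\phi_0)$. The two halves of such a line are at angular distances $\phi_0-\phi$ and $\phi$ from $K'$.

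If $z$ is an endpoint of the chord, the point $(1-2r)z\in K'$ is within $4r$ of $z$, so these two points are seen from $x$ under an angle at most $4\pi r/|z-x|$. Hence, after labeling the two pieces, $a_+\lesssim r/(\phi_0-\phi)$ and $a_-\lesssim r/\phi$. Since $k\beta^\gamma\le a_+^{1-\gamma}a_-^\gamma+a_-^{1-\gamma}a_+^\gamma$, the integral is at most a constant times
\[
r\int_0^{\phi_0}(\phi_0-\phi)^{\gamma-1}\phi^{-\gamma}\,d\phi=\frac{\pi r}{\sin\pi\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mean}
There is a function $H\ge0$ on $K$, with $\int_KH\lesssim\|u-\iota\one_K\|_{L^2}^2$, such that
$$
\Psi_T*u(y)-u(y)\lesssim L^3\sqrt\e\,\bigl(1+H(x)\bigr)
$$
whenever $x\in K$, $|y-x|\le d(x)/8$, $0<\e\le1/8$ and $0<T\le\e d(x)$.
\end{lemma}
\begin{proof}
Define
$$
H(x):=\int_0^\pi\frac k\ell\,\kappa^2\beta^{-1/2}\,d\theta .
$$
If $\kappa^{1/5}>\beta^\gamma$ then $\kappa^{9/5}>\beta^{1/2}$. Hence $\kappa^{1/5}+\kappa^2\le\beta^\gamma+2\kappa^2\beta^{-1/2}$, and Lemmas \ref{lem:identity} and \ref{lem:1d} give
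$$
\Psi_T*u(y)-u(y)\lesssim L^3\sqrt\e\,\Bigl(\int_0^\pi\frac{d(x)^{1/2}}{\ell^{3/2}}\,k\beta^\gamma\,d\theta+H(x)\Bigr).
$$
By Lemma \ref{lem:chords}, the angles with $2^j\le\ell/d(x)<2^{j+1}$ contribute $O(2^{-j/2})$ to the last integral. This proves the pointwise bound.

The integral of $\beta^{-1/2}$ along a chord is a constant times its length. Thus
$$
\int_KH\simeq\int_0^\pi\!\!\int_{\Omega_\theta}\frac{k^2\kappa^2}\ell\,ds\,d\theta
\simeq\int_0^\pi\!\!\int_{\Omega_\theta}\frac1{\ell^3}\iint_{|s'-s|,|s''-s|\le3\ell/4}|h_\theta(s')-h_\theta(s'')|^2\,ds'ds''\,ds\,d\theta .
$$
For given $s'$ and $s''$, the values of $s$ that occur satisfy $\ell(s)\simeq\ell(s')\gtrsim|s'-s''|$ and $|s-s'|\lesssim\ell(s')$. Integrating first in $s$, and then using Plancherel's theorem, we get
$$
\int_KH\lesssim\int_0^\pi\!\!\iint\frac{|h_\theta(s')-h_\theta(s'')|^2}{|s'-s''|^2}\,ds'ds''d\theta
\simeq\int_0^\pi\!\!\int_\R|\hat h_\theta(\rho)|^2|\rho|\,d\rho\,d\theta .
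$$
By \eqref{eq:slice}, the last expression is a constant times $\|u-\iota\one_K\|_{L^2}^2$. (This is the global identity of \cite[Section 3]{FJ}, with half a derivative less.)
\end{proof}

\section{A rigidity estimate in the plane}\label{sect:rigid}

We shall need a variant of the weighted Poincar\'e inequality of Boas and Straube \cite{BS}. Let $W(x)$ be the square with center $x$, sides parallel to the axes, and side length $d(x)/8$.

\begin{lemma}\label{lem:poincare}
Let $B_1\subset K\subset B_2$ be open and convex, let $f\in L^\infty(K)$, and set $\osc(x):=\min_c\fint_{W(x)}|f-c|$. Then
$$
\min_c\int_K|f-c|\lesssim\int_K\osc(x)\,dx .
$$
\end{lemma}
\begin{proof}
Fix a probability density $\zeta\in C_c^\infty(B_1)$ and let $\bar f(y):=\int f\bigl(y+\frac{d(y)}{100}z\bigr)\zeta(z)\,dz$. Since $d$ is Lipschitz, $\bar f$ is locally Lipschitz and $d\,|\nabla\bar f|\lesssim\osc$ a.e. If $|y-x|<d(x)/100$, the average defining $\bar f(y)$ takes place inside $W(x)$. Hence $\fint_{B_{d(x)/100}(x)}|f-\bar f|\lesssim\osc(x)$, and integrating in $x$ we get $\int_K|f-\bar f|\lesssim\int_K\osc$.

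Now let $\ee\in\S^1$ and $R\ee\in\partial K$, $R>0$. By convexity $d(\rho\ee)\ge(R-\rho)/2$, so for $\frac14<\rho_0<\frac12$
$$
\int_{1/2}^R|\bar f(\rho\ee)-\bar f(\rho_0\ee)|\,d\rho\le2\int_{1/4}^R(d\,|\nabla\bar f|)(\rho\ee)\,d\rho .
$$
We integrate in $\rho_0$ and $\ee$ and use the Poincar\'e inequality in $B_{1/2}$. This gives $\min_c\int_K|\bar f-c|\lesssim\int_Kd\,|\nabla\bar f|$, and the lemma follows.
\end{proof}

For two sets $F$ and $A$ we write
$$
m(F;A):=\min\{|A\cap F|,|A\setminus F|\}=\min_c\int_A|\one_F-c| .
$$

\begin{proposition}\label{prop:rigid}
Let $K\subset\R^2$ be a bounded open convex set, and let $u$ be an admissible function whose marginals are $L$-adapted to those of $K$. Then, for every measurable set $F\subset K$,
$$
m(F;K)\lesssim L^{12}\,\|u-\one_F\|_{L^2(\R^2)}^2 .
$$
\end{proposition}
\begin{proof}
By \eqref{eq:slice}, an affine change of variables reparametrizes and rescales the marginals of $u$ and of $\one_K$ in the same way. The statement is therefore affine invariant, and by John's theorem we may assume that $B_1\subset K\subset B_2$.

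Let $v:=u-\one_F$, and choose $\iota\in\{0,1\}$ so that $\|\one_F-\iota\one_K\|_{L^2}^2=m(F;K)$. The function $H$ of Lemma \ref{lem:mean} satisfies
\begin{equation}\label{eq:H}
\int_KH\lesssim m(F;K)+\|v\|_{L^2}^2 .
\end{equation}
Let $c_1:=c_0\pi/48$ and $Z:=\{Mv\ge c_1\}$, so that $|Z|\lesssim\|v\|_{L^2}^2$. Let $A\ge1$ be an absolute constant, to be fixed at the end. By Lemma \ref{lem:mean} there is $\e\simeq A^{-2}L^{-6}$ such that, whenever $H(x)\le A$,
\begin{equation}\label{eq:super}
\Psi_T*u\le u+c_1\quad\text{in }W(x),\qquad 0<T\le\e d(x).
\end{equation}

Fix such a point $x$, and let $Q\subset W(x)$ be a square of diameter $T\le\e d(x)$. We claim that
\begin{equation}\label{eq:small}
m(F;Q)\le|Z\cap Q| .
\end{equation}
Suppose first that $|F\cap Q|\ge|Q|/8$. Then $\Psi_T*\one_F\ge c_0\pi/16=3c_1$ in $Q$. At a.e. $y\in Q\setminus F$ we have $u(y)=v(y)\le Mv(y)$, so \eqref{eq:super} gives
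$$
3c_1\le\Psi_T*u(y)+Mv(y)\le c_1+2Mv(y).
$$
Thus $Q\setminus F\subset Z$ up to a null set, and \eqref{eq:small} holds. Suppose next that $|F\cap Q|<|Q|/8$. The maximal dyadic subsquares $Q_i$ in which $F$ has density at least $1/8$ cover almost all of $F\cap Q$, and $F$ has density less than $1/2$ in each of them. By the first case $|F\cap Q_i|\le|Q_i\setminus F|\le|Z\cap Q_i|$, and summing over $i$ proves the claim.

Divide $W(x)$ into $\lceil1/\e\rceil^2$ equal squares. If the density of $F$ is at least $1/2$ in all of them, or at most $1/2$ in all of them, then \eqref{eq:small} gives $m(F;W(x))\le|Z\cap W(x)|$. Otherwise, by continuity, $F$ has density exactly $1/2$ in some square of the same size inside $W(x)$, and \eqref{eq:small} gives $|Z\cap W(x)|\gtrsim\e^2|W(x)|$. Taking into account also the points where $H>A$, we conclude that for every $x\in K$
$$
\frac{m(F;W(x))}{|W(x)|}\lesssim\frac1{\e^2}\,\frac{|Z\cap W(x)|}{|W(x)|}+\frac{H(x)}A .
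$$
We integrate over $K$, recalling that $d\simeq d(x)$ in $W(x)$. By Lemma \ref{lem:poincare} and \eqref{eq:H},
$$
m(F;K)\lesssim A^4L^{12}|Z|+\frac1A\bigl(m(F;K)+\|v\|_{L^2}^2\bigr).
$$
The implicit constant does not depend on $A$, so it suffices to take $A$ large.
\end{proof}

\section{Comparison with a convex set through finitely many marginals}\label{sect:finite}

In this section $\var:\R^n\to[0,1]$ vanishes outside $\overline B_1$, and $\Theta$ is a planar $\eta$-net in $\Pi$. We set $\Delta_h\var:=\var(\cdot+h)-\var$ and
$$
\bar\omega(r):=\fint_{\Pi\cap B_r}\|\Delta_h\var\|_{L^1}\,dh\le\omega_\var(r).
$$
By the triangle inequality, $\bar\omega(jr)\le j\bar\omega(r)$ for every positive integer $j$.

\begin{proposition}\label{prop:compare}
Let $K\subset B_1$ be an open convex set with marginals $k_\ee$. For each $\ee\in\Theta$ let $g_\ee$ be $L$-adapted to $k_\ee$, and set
$$
\M:=\int\var(1-\var)+\bar\omega(\eta)+\sum_{\ee\in\Theta}\|w_\ee-g_\ee\|_{L^1}+\int_{\R^n\setminus K}\var .
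$$
Then
$$
\min\Bigl\{\int_K\var,\int_K(1-\var)\Bigr\}\lesssim L^{13}\M .
$$
When $n=2$ the same holds with $L^{12}$.
\end{proposition}

\subsection{The case $n=2$}

We index the marginals by angles, as in Section \ref{sect:mean}. The functions $g_\tau$ are then given for $\tau$ in a $\pi$-periodic set of angles, with $g_{\tau+\pi}(s)=g_\tau(-s)$. For $\theta\in[0,\pi)$ let $\tau=\tau(\theta)$ be a nearest angle of this set, so that $|\tau-\theta|\le\eta$. Replacing $g_\tau$ by $\min\{g_\tau,2\cdot\one_{[-1,1]}\}$ keeps it adapted and does not increase $\M$. So we may assume that $g_\tau$ has compact support and $|g_\tau-w_\tau|\le2$.

Fix a smooth even log-concave probability density $\psi$ supported in $[-1,1]$, let $\psi_\eta:=\eta^{-1}\psi(\cdot/\eta)$, and define
$$
G_\theta:=g_{\tau(\theta)}*\psi_\eta,\qquad\hat u(\rho\ee_\theta):=\hat G_\theta(\rho)\quad(\rho\ne0,\ 0\le\theta<\pi).
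$$
Then $u$ is admissible and has marginals $G_\theta$. The next lemma is a form of the familiar principle that $N$ projections resolve details of size $1/N$ (see \cite[Chapter III]{N}).

\begin{lemma}\label{lem:sampling}
We have $\|u-\var\|_{L^2}^2\lesssim\bar\omega(\eta)+\sum_{\ee\in\Theta}\|w_\ee-g_\ee\|_{L^1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:slice}, the value of $\hat u-\hat\var$ at $\rho\ee_\theta$ is
$$
\hat\psi(\eta\rho)(\hat g_\tau-\hat w_\tau)(\rho)
+\hat\psi(\eta\rho)\bigl(\hat\var(\rho\ee_\tau)-\hat\var(\rho\ee_\theta)\bigr)
+\bigl(\hat\psi(\eta\rho)-1\bigr)\hat\var(\rho\ee_\theta).
$$
We integrate the square of each term with respect to $|\rho|\,d\rho\,d\theta$. For the first term, note that $|\rho||\hat\psi(\eta\rho)|^2\lesssim1/\eta$, and that each direction of the net is used for a set of $\theta$ of measure at most $2\eta$. Its contribution is therefore
$$
\lesssim\sum_{\ee\in\Theta}\|g_\ee-w_\ee\|_{L^2}^2\le2\sum_{\ee\in\Theta}\|g_\ee-w_\ee\|_{L^1}.
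$$
For the second term we use
$$
|\hat\var(\rho\ee_\tau)-\hat\var(\rho\ee_\theta)|^2\le\eta\rho^2\int_{\theta-\eta}^{\theta+\eta}|\nabla\hat\var(\rho\ee_{\theta'})|^2\,d\theta' .
$$
It follows that the second and third terms together contribute at most a constant times
$$
\int\min\{1,\eta^2|\xi|^2\}\bigl(|\nabla\hat\var|^2+|\hat\var|^2\bigr)d\xi
\simeq\fint_{B_\eta}\bigl(\|\Delta_h(x\var)\|_{L^2}^2+\|\Delta_h\var\|_{L^2}^2\bigr)dh .
$$
The last integrand is $\lesssim\|\Delta_h\var\|_{L^1}+|h|^2\|\var\|_{L^1}$. Finally, for $j=\lceil2/|h|\rceil$ we have $2\|\var\|_{L^1}=\|\Delta_{jh}\var\|_{L^1}\le j\|\Delta_h\var\|_{L^1}$, so $|h|\,\|\var\|_{L^1}\lesssim\|\Delta_h\var\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare} for $n=2$]
Let $K^r:=\{x\in K:\dist(x,\partial K)>r\}$. If $x\notin K^{4\eta}$ then, by convexity, $x+h\notin K$ for a fixed proportion of the vectors $h\in B_{8\eta}$. Hence
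\begin{equation}\label{eq:layer}
\int_{\R^2\setminus K^{4\eta}}\var\lesssim\fint_{B_{8\eta}}\int_{\R^2\setminus K}\var(x-h)\,dx\,dh\le\bar\omega(8\eta)+\int_{\R^2\setminus K}\var\lesssim\M .
\end{equation}
If $K^{4\eta}$ is empty we are done, so assume that it is not.

The rotation taking $\ee_\theta$ to $\ee_\tau$, followed by any translation of length at most $\eta$, maps $K^{2\eta}$ into $K$. Thus the marginals $\tilde k_\theta$ of $K^{2\eta}$ satisfy $\tilde k_\theta(s)\le k_\tau(s+s')$ for $|s'|\le\eta$. Convolution with $\psi_\eta$ preserves concavity and log-concavity, so $G_\theta$ is $L$-adapted to $\tilde k_\theta$.

Let $F:=K^{2\eta}\cap\{\var>1/2\}$. By \eqref{eq:layer},
$$
\|\var-\one_F\|_{L^2}^2\le\|\var-\one_F\|_{L^1}\le2\int\var(1-\var)+\int_{\R^2\setminus K^{2\eta}}\var\lesssim\M .
$$
Lemma \ref{lem:sampling} and Proposition \ref{prop:rigid} now give $m(F;K^{2\eta})\lesssim L^{12}\M$. So either $\int\var\lesssim L^{12}\M$, and we are done, or
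$$
\int_{K^{2\eta}}(1-\var)\lesssim L^{12}\M .
$$
In the latter case \eqref{eq:layer} shows that $|K^{2\eta}\setminus K^{4\eta}|\lesssim L^{12}\M$. Since $\frac12(K+K^{4\eta})\subset K^{2\eta}$, the Brunn--Minkowski inequality gives
$$
|K|^{1/2}-|K^{2\eta}|^{1/2}\le|K^{2\eta}|^{1/2}-|K^{4\eta}|^{1/2},
$$
and therefore $|K\setminus K^{2\eta}|\le3|K^{2\eta}\setminus K^{4\eta}|$. Hence $\int_K(1-\var)\lesssim L^{12}\M$.
\end{proof}

\subsection{Higher dimensions}

Let $\Omega$ be a bounded open convex set. For distinct $x,y\in\Omega$, let $p,q$ be the endpoints of the chord through them, in the order $p,x,y,q$, and set
$$
\sigma(x,y):=\frac{|x-y|\,|p-q|}{|p-x|\,|y-q|}\ \ge\ \max\Bigl\{\frac{|x-y|}{|p-x|},\frac{|x-y|}{|y-q|}\Bigr\}.
$$
We use the following theorem of Lov\'asz and Vempala \cite[Theorem 2.5]{LV}. If $\mu$ is a finite measure with a log-concave density on $\Omega$, and $S_1,S_2,S_3$ is a measurable partition of $\Omega$, then
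\begin{equation}\label{eq:LV}
\mu(S_3)\,\mu(\Omega)\ge\Bigl(\inf_{S_1\times S_2}\sigma\Bigr)\mu(S_1)\,\mu(S_2).
\end{equation}

\begin{lemma}\label{lem:ratio}
If $g$ is $L$-adapted to $k$ and $g\le k$, then
$$
\min\Bigl\{\int g,\int(k-g)\Bigr\}\lesssim L\int\min\{g,k-g\}.
$$
\end{lemma}
\begin{proof}
Inside $\Omega=\{k>0\}$ let $S_1:=\{g\ge2k/3\}$, $S_2:=\{g\le k/3\}$, and let $S_3$ be the rest. Take $x\in S_1$ and $y\in S_2$, and suppose that $\sigma=\sigma(x,y)\le1/2$. Let $z$ be the midpoint of $x$ and $q$. A nonnegative concave function on $\Omega$ is at least half as large at $z$ as at $x$. So in both cases (a) and (b) we have $g(z)\ge g(x)/(2e^L)$. Since $y=(1-t)x+tz$ with $0\le t\le2\sigma$, log-concavity gives $g(y)\ge(2e^L)^{-2\sigma}g(x)$. On the other hand $k(y)\le(1+\sigma)k(x)$ by concavity. Thus $(2e^L)^{2\sigma}(1+\sigma)\ge2$, which shows that $\sigma\gtrsim1/L$ on $S_1\times S_2$.

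Let $Y:=\int\min\{g,k-g\}$ and $d\mu:=k\,dy$. Then $\mu(S_3)\le3Y$, and \eqref{eq:LV} gives $\min\{\mu(S_1),\mu(S_2)\}\lesssim LY$. It remains to observe that $\int g\le\mu(S_1)+2Y$ and $\int(k-g)\le\mu(S_2)+2Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare} for $n\ge3$]
For $z\in\Pi^\perp$, the restrictions of $\var$, $K$ and $g_\ee$ to the plane $z+\Pi$ satisfy the assumptions of the planar case. If $\M_z$ is the corresponding quantity, then $\int\M_z\,dz=\M$ by Fubini's theorem.

Fix one direction $\ee\in\Theta$. Let $k:=k_\ee$, and let $\tilde w\le k$ be the marginal of $\var\one_K$. With $K_z:=K\cap(z+\Pi)$ we get
$$
\int_{\ee^\perp}\min\{\tilde w,k-\tilde w\}\le\int_{\Pi^\perp}\min\Bigl\{\int_{K_z}\var,\int_{K_z}(1-\var)\Bigr\}dz\lesssim L^{12}\M .
$$
The function $g:=\min\{g_\ee,k\}$ is $L$-adapted to $k$, and $\|g-\tilde w\|_{L^1}\le\|g_\ee-\tilde w\|_{L^1}\le\M$. Lemma \ref{lem:ratio} then gives $\min\{\int\tilde w,\int(k-\tilde w)\}\lesssim L^{13}\M$, which is the assertion.
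\end{proof}

\section{Proof of the main results}\label{sect:proof}

By scaling and translation we assume in the first two proofs that $D=1$ and that $E$, respectively $\mathcal C$, lies in $\overline B_1$. Comparing $\var$ with both $\one_K$ and $0$, we see that for every convex set $K$
\begin{equation}\label{eq:alpha}
\alpha(\var)\le\int_{\R^n\setminus K}\var+\min\Bigl\{\int_K\var,\int_K(1-\var)\Bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:steiner}]
For each $\ee\in\Theta$ take any bounded open convex set $K_\ee$, and let $g_\ee$ be its marginal on $\ee^\perp$. Then $\|w_\ee-g_\ee\|_{L^1}\le|S_\ee E\,\Delta\,K_\ee|$. Define
$$
K:=B_1\cap\bigcap_{\ee\in\Theta}\pi_\ee^{-1}(\pi_\ee K_\ee).
$$
Each $g_\ee$ is concave on $\pi_\ee K$ and vanishes outside $\pi_\ee K_\ee$. Hence $g_\ee$ is $1$-adapted to $k_\ee$, and $|E\setminus K|\le\sum_\ee\|w_\ee-g_\ee\|_{L^1}$. We apply Proposition \ref{prop:compare} and \eqref{eq:alpha} to $\var=\one_E$, and take the infimum over the sets $K_\ee$.
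\end{proof}

This choice of $K$ is not available for log-concave functions, whose supports may be much larger than the region carrying their mass.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fun}]
It suffices to prove the second. Take integrable log-concave functions $g_\ee$, $\ee\in\Theta$, and set
$$
S:=\sum_{\ee\in\Theta}\|w_\ee-g_\ee\|_{L^1},\qquad\M_0:=\int\var(1-\var)+\omega_\var(\eta)+S .
$$
We must show that $\alpha(\var)\lesssim\log^{13}(nV)\M_0$. Since $\alpha(\var)\le\int\var$, we may assume that $S\le\frac18\int\var$.

Let $\var_0(x):=\var(x)$ if $w_\ee(\pi_\ee x)\le2g_\ee(\pi_\ee x)$ for all $\ee\in\Theta$, and $\var_0(x):=0$ otherwise. Then $\|\var-\var_0\|_{L^1}\le2S$, and for each $\ee\in\Theta$ the marginal of $\var_0$ is at most $2g_\ee$. For $\lambda\ge4V$ consider
$$
\Phi(\lambda):=\min\Bigl\{\int_{\R^n\setminus K}\var_0+\frac1\lambda\int_K(1-\var_0)\ :\ K\subset\mathcal C\text{ open and convex}\Bigr\}.
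$$
A minimizer $K_\lambda$ exists by Blaschke's selection theorem. The function $\Phi$ is nonincreasing, and $\Phi(\lambda)\le|\mathcal C|/\lambda\le\frac14\int\var$. In particular
\begin{equation}\label{eq:half}
\int_{K_\lambda}\var\ge\frac12\int\var\ge\frac{|K_\lambda|}{2V}.
\end{equation}

We claim that the marginals $k_\ee$ of $K_\lambda$ satisfy
\begin{equation}\label{eq:lower}
g_\ee\ge\frac{k_\ee}{4n\lambda}\qquad\text{for all }\ee\in\Theta .
\end{equation}
Let $y\in\pi_\ee K_\lambda$. The convex set $\{g_\ee>g_\ee(y)\}$ does not contain $y$. So there is a closed half-space $U$ of $\ee^\perp$, with $y\in\partial U$, such that $g_\ee\le g_\ee(y)$ a.e. in $U$. Set $\Omega':=U\cap\pi_\ee K_\lambda$ and $K':=K_\lambda\cap\pi_\ee^{-1}(U)$. Using $K_\lambda\setminus K'$ as a competitor we find $\int_{K'}(1-\var_0)\le\lambda\int_{K'}\var_0$, and thus
$$
|K'|\le2\lambda\int_{K'}\var_0\le4\lambda\int_{\Omega'}g_\ee\le4\lambda\,g_\ee(y)\,|\Omega'| .
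$$
On the other hand, the subgraph of the concave function $k_\ee$ contains a cone with base $\Omega'$ and height $k_\ee(y)$, so $|K'|\ge k_\ee(y)|\Omega'|/n$. This proves \eqref{eq:lower}.

We can therefore apply Proposition \ref{prop:compare} with $L=\log(4n\lambda)$. As $\int_{\R^n\setminus K_\lambda}\var\le\Phi(\lambda)+2S$, we obtain
\begin{equation}\label{eq:dich}
\min\Bigl\{\int_{K_\lambda}\var,\int_{K_\lambda}(1-\var)\Bigr\}\lesssim\log^{13}(4n\lambda)\bigl(\M_0+\Phi(\lambda)\bigr).
\end{equation}
For $\lambda\ge8V$ we use $K_\lambda$ as a competitor for $\Phi(\lambda/2)$. By \eqref{eq:half} and \eqref{eq:dich},
$$
\Phi(\lambda/2)-\Phi(\lambda)\le\frac1\lambda\int_{K_\lambda}(1-\var_0)\lesssim\frac{V\log^{13}(4n\lambda)}\lambda\bigl(\M_0+\Phi(\lambda)\bigr).
$$
Fix $\lambda_0\ge4V$ and sum over $\lambda=2^j\lambda_0$, $j\ge1$. Since $\Phi$ decreases to zero,
$$
\Phi(\lambda_0)\lesssim\frac{V\log^{13}(4n\lambda_0)}{\lambda_0}\bigl(\M_0+\Phi(\lambda_0)\bigr).
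$$
We choose $\lambda_0=C_1(nV)^2$ with $C_1$ a large absolute constant, and deduce that $\Phi(\lambda_0)\le\M_0$. The theorem now follows from \eqref{eq:alpha} and \eqref{eq:dich}, with $K=K_{\lambda_0}$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:stab} and \ref{cor:exact}]
Let $\bar\delta:=\fint\delta_\ee(E)\,d\ee$. Apply Theorem \ref{thm:main} to all rotations of a net of $N$ equally spaced directions, and average. This gives
$$
\alpha(E)\lesssim\log^{13}(nV)\Bigl(\frac{DP(E)}N+N\bar\delta\Bigr).
$$
Note that $\bar\delta\le|E|\le\omega_E(D)\le DP(E)$. We take $N=\lceil(DP(E)/\bar\delta)^{1/2}\rceil$, or let $N\to\infty$ if $\bar\delta=0$, and get the first inequality of Corollary \ref{cor:stab}. The second follows in the same way from Theorem \ref{thm:steiner}.

A dense subset of a great circle contains a planar $\eta$-net for every $\eta$. So in Corollary \ref{cor:exact} we have $\alpha(E)=0$, and the infimum defining $\alpha(E)$ is attained by Blaschke's selection theorem.
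\end{proof}

\section{Optimality of the estimates}\label{sect:opt}

The example is a thin hole, hidden under a face which is just curved enough.

\begin{proposition}\label{prop:example}
For every $n\ge2$ there is $C_n$ with the following property. For all $\nu\in\S^{n-1}$ and $\e\in(0,1]$ there is a set $E_\e\subset B_2$, with $|E_\e|\ge1/C_n$ and $P(E_\e)\le C_n$, such that:
\begin{itemize}
\item[\rm(i)] $\alpha(E_\e)\ge\e/C_n$;
\item[\rm(ii)] $\alpha(S_\ee E_\e)\le C_n\e$ for every $\ee$;
\item[\rm(iii)] $\alpha(S_\ee E_\e)=0$ whenever $|\ee\cdot\nu|\ge C_n\e$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $x=(x',x_n)$ with $x_n=x\cdot\nu$. Let $f_1(x'):=1-|x'|^2$, and fix a smooth function $f_2\not\equiv0$, supported in $\{|x'|<1/2\}$, with $0\le f_2\le1/2$ and $D^2f_2\ge-\mathrm{Id}$. Set
$$
K_\e:=\{|x'|\le1,\ -1\le x_n\le\e f_1(x')\},\qquad E_\e:=K_\e\setminus\{0<x_n<\e f_2(x')\}.
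$$
The bounds on volume and perimeter are clear, and (ii) holds because $K_\e$ is convex. Intersecting with a half-space does not increase $\alpha$, and $E_\e\cap\{x_n\ge-\e\}$ is the image of $E_1$ under $(x',x_n)\mapsto(x',\e x_n)$. So $\alpha(E_\e)\ge\e\,\alpha(E_1)$, and $\alpha(E_1)>0$. This is (i).

For (iii), let $\ee$ be parallel to $(v,1)$, and parametrize the lines $t\mapsto(y+tv,t)$ by $y\in\R^{n-1}$. If $C_n$ is large then $p:=\e v$ is small. For $|y|>1/2$ the line misses the hole, so there $w_\ee$ agrees with the marginal of $K_\e$. For $|y|<3/4$,
$$
w_\ee=\sqrt{1+|v|^2}\,\bigl(b(y)+\e\,T_1(y)-\e\,T_2(y)\bigr),
$$
where $b(y):=\max\{t\le1:|y-tv|\le1\}$ is concave, and $T_i(y)\in[0,1]$ solves $T_i=f_i(y+T_ip)$. By the implicit function theorem, $T_i\to f_i$ in $C^2$ as $p\to0$. Since $D^2(f_1-f_2)\le-\mathrm{Id}$, the function $T_1-T_2$ is concave for small $p$. Thus $w_\ee$ is locally concave, hence concave, in the interior of $\pi_\ee K_\e$.
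\end{proof}

Given any $N$ directions $\ee_1,\dots,\ee_N$, the bands $\{\nu:|\ee_j\cdot\nu|<c_n/N\}$ do not cover the sphere if $c_n$ is small. Proposition \ref{prop:example} then provides a set of bounded perimeter whose $N$ Steiner symmetrals are all convex, although $\alpha(E)\ge c_n'/N$. So the rate $1/N$ in Theorems \ref{thm:main} and \ref{thm:steiner} is optimal. The proposition also shows that a set of directions can recognize convexity only if its closure meets every hyperplane $\nu^\perp$. In particular, for coplanar directions the density assumed in Corollary \ref{cor:exact} is necessary.

Next, by (ii) and (iii),
$$
\fint_{\S^{n-1}}\delta_\ee(E_\e)\,d\ee\le\fint_{\S^{n-1}}\alpha(S_\ee E_\e)\,d\ee\le C_n'\,\e^2,
$$
while $\alpha(E_\e)\ge\e/C_n$. Hence the exponent in both inequalities of Corollary \ref{cor:stab} is optimal.

Finally, consider $E_j:=B_1\cap\{\sin(jx_n)>0\}$. The indicators of these sets converge weakly to $\frac12\one_{B_1}$, so $\alpha(E_j)\to|B_1|/2$ by the compactness of the convex subsets of $B_1$. Yet in every non-horizontal direction the marginals converge in $L^1$ to half the marginal of the ball, so $\fint\alpha(S_\ee E_j)\,d\ee\to0$. The dependence on $\omega_E$, or on the perimeter, therefore cannot be removed.

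\end{document}
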